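\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CR}{\operatorname{cr}}
\newcommand{\e}{\mathbf{e}}
\numberwithin{equation}{section}

\begin{document}

\title[Miquel's theorem and discrete surfaces in $\mathbb{H}^3$]
{Miquel's theorem and discrete flat and linear Weingarten surfaces
in hyperbolic 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short geometric proof of the theorem of Hoffmann, Rossman,
Sasaki and Yoshida that each quadrilateral of a discrete flat surface in
hyperbolic $3$-space $\mathbb{H}^3$ is inscribed in a circle. The
quadrilateral is one face of a cube whose other five faces are visibly
concircular, so Miquel's theorem applies. The same argument covers all
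of their discrete linear Weingarten surfaces of Bryant type.
\end{abstract}

\maketitle

\section{Introduction}

Several classes of surfaces in hyperbolic $3$-space $\mathbb{H}^3$ can
be produced from holomorphic functions by solving a linear equation for a
$2$ by $2$ matrix. This was found by Bryant \cite{Br} for constant mean
curvature (CMC) $1$ surfaces, and by G\'alvez, Mart\'{\i}nez and Mil\'an
for flat surfaces \cite{GMM1} and for the linear Weingarten surfaces of
Bryant type \cite{GMM2}, which connect the first two classes.

With the discrete holomorphic functions of Bobenko and Pinkall
\cite{BP}, the linear equation becomes a difference equation.
Hertrich-Jeromin \cite{HJ} obtained discrete CMC $1$ surfaces in this
way, and Hoffmann, Rossman, Sasaki and Yoshida \cite{HRSY} obtained
discrete flat and linear Weingarten surfaces. The central fact about the
latter surfaces is that their quadrilaterals are concircular
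\cite[Theorems 4.6 and 4.9]{HRSY}, which is the discrete counterpart of
being parametrized by curvature lines.

In \cite{HRSY} the flat case is proved by computing a matrix-valued
cross ratio, and the general case is said to be similar. Rossman and
Yasumoto \cite[Lemma 5.1]{RY} state the general case as the outcome of
direct computations, and Pember, Polly and Yasumoto \cite{PPY} treat
these surfaces through the Calapso transformation in Laguerre geometry.
The shortest proof we know, for the flat case, is that of Dubois,
Hertrich-Jeromin and Szewieczek \cite[Section 3.1]{DHS}. They write down
a reflection for each edge, check by matrix identities that it
transports the surface and its normal, and deduce a Rodrigues equation.
This gives a discrete Legendre map in Lie sphere geometry, and
concircularity follows from the general theory of such maps (see
\cite{BS}, \cite[Lemma 2.2]{BHR}).

Here we observe that in the upper half-space model the theorem is a
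matter of elementary circle geometry. Each step of the difference
equation is conjugate to a real dilation, and so it preserves every
circle through its two fixed points. This gives five of the six circles
in Miquel's theorem, and the sixth is the one we want. No edge vector,
normal, curvature or cross ratio of the surface has to be evaluated.
The aims of this paper are thus to:
\begin{enumerate}
\item prove concircularity for discrete flat surfaces, starting from the
fact that a rectangle is inscribed in a circle;
\item prove it for the whole linear Weingarten family, replacing the
rectangle by two points and their images under an inversion.
\end{enumerate}

The ingredients have been used before. The eigenvectors in Lemma
\ref{lem:edge} appear in \cite[Section 3.1]{HJ}. That paper also shows
that a discrete CMC $1$ surface is a Darboux transform of its hyperbolic
Gauss map, so in the CMC $1$ case our cubes are already present there.
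The Ribaucour geometry relating a discrete flat surface to its
hyperbolic Gauss maps is studied in \cite{HS}, and Miquel's theorem has
been a basic tool for circular nets since \cite{CDS}. Our contribution
is to read Miquel's configuration directly from the defining formulas,
for every member of the family.

In Section \ref{sec:circles} we recall the half-space model and Miquel's
theorem. Both are classical, and we include the short verifications.
Section \ref{sec:surfaces} contains the definitions of the surfaces, the
two proofs and an example. Appendix \ref{sec:appendix}, which the proofs
do not use, recalls why the difference equation has solutions.

\section{Circles and the half-space model for $\mathbb{H}^3$}
\label{sec:circles}

\subsection{The half-space model}
Write points of $\mathbb{R}^3=\mathbb{C}\oplus\mathbb{R}\e$ as
$x=z+h\e$, where $\e$ is the vertical unit vector, and set
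$\mathbb{S}^3=\mathbb{R}^3\cup\{\infty\}$ and
$\partial\mathbb{H}^3=\mathbb{C}\cup\{\infty\}$. Lines and planes
count as circles and spheres of $\mathbb{S}^3$, and points are
{\em concircular} if some circle contains them all. As usual, we
identify the points off $\partial\mathbb{H}^3$ with the Hermitian
matrices of determinant $1$, by
\begin{equation}\label{eqn:model}
z+h\e \;\longleftrightarrow\;
X=\frac1h\begin{pmatrix}|z|^2+h^2&z\\ \bar z&1\end{pmatrix}\;.
\end{equation}
So $\e$ is the identity matrix $I$, and $\mathbb{H}^3=\{h>0\}$.

The complex matrices with nonzero real determinant form a group
$\mathcal{G}$, which acts on these points by
\[ A(X)=\frac{1}{\det A}\,AX\bar A^T \; . \]
Real scalar matrices act trivially. The group is generated by the
following matrices, with $k\in\mathbb{R}\setminus\{0\}$ and
$w\in\mathbb{C}$, whose actions can be read from \eqref{eqn:model}:
\begin{equation}\label{eqn:action}
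\begin{pmatrix}k&w\\0&1\end{pmatrix}:\;x\mapsto kx+w\;,\qquad
\begin{pmatrix}0&-1\\1&0\end{pmatrix}:\;
z+h\e\mapsto\frac{-\bar z+h\e}{|z|^2+h^2}\;.
\end{equation}
Hence each $A\in\mathcal{G}$ acts as a M\"obius transformation of
$\mathbb{S}^3$. It takes circles to circles, and it restricts to the
usual linear fractional transformation of $\partial\mathbb{H}^3$.

\begin{remark}\label{rem:planes}
Dividing the equation of a sphere by $h$ gives an affine equation in the
entries of $X$. So concircular points lie in an affine $2$-plane of the
Minkowski space $\mathbb{R}^{3,1}$ of Hermitian matrices, which is how
concircularity is expressed in the hyperboloid model.
\end{remark}

\subsection{Miquel's theorem}
Four complex numbers, with cyclically consecutive ones distinct, are
concircular exactly when their cross ratio
\[ \CR(z_1,z_2,z_3,z_4)=\frac{(z_1-z_2)(z_3-z_4)}{(z_2-z_3)(z_4-z_1)} \]
is real. This gives the standard proof of Miquel's six circle theorem,
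which we state with indices taken modulo $4$.

\begin{lemma}[Miquel]\label{lem:miquel}
Let $x_1,\dots,x_4$ be points on a circle $\Gamma\subset\mathbb{S}^3$
with $x_j\ne x_{j+1}$, and let $y_1,\dots,y_4$ be points off $\Gamma$.
If $x_j,x_{j+1},y_{j+1},y_j$ are concircular for each $j$, then
$y_1,y_2,y_3,y_4$ are concircular.
\end{lemma}

\begin{proof}
Any three points are concircular, so we may assume the $y_j$ are
distinct. Let $\Sigma$ be the sphere through $\Gamma$ and $y_1$. If
$\Sigma$ contains $y_j$, then it contains the circle through
$x_j,x_{j+1},y_j$, and hence $y_{j+1}$. So all eight points lie on
$\Sigma$, and by stereographic projection we may take them to be in
$\mathbb{C}$. The numbers
\[ c_j=\CR(x_j,x_{j+1},y_{j+1},y_j)
=\frac{(x_j-x_{j+1})(y_j-y_{j+1})}{(x_j-y_j)(x_{j+1}-y_{j+1})} \]
are real and nonzero, as is $\CR(x_1,x_2,x_3,x_4)$. Cancelling the
factors $x_j-y_j$ gives
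\[ \frac{c_1c_3}{c_2c_4}=\CR(x_1,x_2,x_3,x_4)\,\CR(y_1,y_2,y_3,y_4)\;, \]
so $\CR(y_1,y_2,y_3,y_4)$ is real.
\end{proof}

\section{Discrete flat and linear Weingarten surfaces in $\mathbb{H}^3$}
\label{sec:surfaces}

\subsection{The discrete Bryant equation}
The definitions in this section are those of \cite{HRSY}. Let
$D\subseteq\mathbb{Z}^2$. A {\em quadrilateral} $pqrs$ of $D$ has
vertices $p=(m,n)$, $q=(m+1,n)$, $r=(m+1,n+1)$ and $s=(m,n+1)$. A map
$g:D\to\mathbb{C}$ with distinct values at adjacent vertices is
{\em discrete holomorphic} if
\begin{equation}\label{eqn:holo}
\CR(g_p,g_q,g_r,g_s)=\frac{\alpha_{pq}}{\alpha_{ps}}<0
\end{equation}
on every quadrilateral, where $\alpha$ is a real function on edges that
agrees on opposite edges of each quadrilateral. Given such a $g$ and a
real constant $\lambda\neq0$, let $F:D\to\mathcal{G}$ solve the
{\em discrete Bryant equation}
\begin{equation}\label{eqn:bryant}
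F_p^{-1}F_q=I+\frac{\lambda\alpha_{pq}}{g_q-g_p}
\begin{pmatrix}g_p&-g_pg_q\\1&-g_q\end{pmatrix}
\end{equation}
on every edge $pq$, directed to the right or upward. The right-hand side
has determinant $1-\lambda\alpha_{pq}$, which must therefore be nonzero.
All that we need from this equation is the next lemma.

\begin{lemma}\label{lem:edge}
For adjacent vertices $p$ and $q$, the transformations $F_p$ and $F_q$
agree at $g_p$ and at $g_q$, and $F_p(C)=F_q(C)$ for every circle
$C\subset\mathbb{S}^3$ through $g_p$ and $g_q$.
\end{lemma}

\begin{proof}
The matrix \eqref{eqn:bryant} has eigenvectors $(g_p,1)^T$ and
$(g_q,1)^T$, with eigenvalues $1-\lambda\alpha_{pq}$ and $1$. So if we
move $g_p$ to $\infty$ and $g_q$ to $0$ by an element of
$SL_2(\mathbb{C})$, then $F_p^{-1}F_q$ becomes the map
$x\mapsto(1-\lambda\alpha_{pq})x$ of \eqref{eqn:action}. This map fixes
$0$ and $\infty$ and preserves every line through $0$.
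\end{proof}

\subsection{Discrete flat surfaces}

\begin{definition}
The {\em discrete flat surface} determined by $g$ and $F$ is
\[ f_0=\frac{1}{\det E}\,E\bar E^T\;,\qquad
E=F\begin{pmatrix}1&g\\0&1\end{pmatrix}\;. \]
\end{definition}

\begin{theorem}[{\cite[Theorem 4.6]{HRSY}}]\label{thm:flat}
For every quadrilateral $pqrs$ of $D$, the points
$f_{0,p},f_{0,q},f_{0,r},f_{0,s}$ are concircular.
\end{theorem}

\begin{remark}
Vertices of the surface are allowed to coincide, and $\lambda$ need not
be small. Vertices where $\det F<0$ lie in the half-space $h<0$, that
is, on the second sheet of the hyperboloid, and they are covered too.
\end{remark}

\begin{proof}
At each vertex $v$ we have $f_{0,v}=E_v(\e)$, so \eqref{eqn:action}
gives
\[ f_{0,v}=F_v(\varphi_v)\;,\qquad \varphi_v=g_v+\e\;. \]
Let $G_v=F_v(g_v)$ be the hyperbolic Gauss map. We apply Lemma
\ref{lem:miquel} to the cube with the four points $G_v$ as its base and
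the four points $f_{0,v}$ as its top.

{\em The base.} By \eqref{eqn:holo}, the points $g_p,g_q,g_r,g_s$ lie on
a circle $C\subset\partial\mathbb{H}^3$. By Lemma \ref{lem:edge},
\[ F_p(C)=F_q(C)=F_r(C)=F_s(C)\;. \]
This circle contains all four $G_v$. It lies in $\partial\mathbb{H}^3$,
so it contains no $f_{0,v}$. Also $G_q=F_p(g_q)\ne F_p(g_p)=G_p$, and
likewise on the other edges.

{\em The sides.} The points $g_p,g_q,\varphi_q,\varphi_p$ are the
corners of a rectangle, so they lie on a circle $C_{pq}$. By Lemma
\ref{lem:edge},
\[ F_p(C_{pq})=F_q(C_{pq})\;. \]
The left-hand side contains $G_p$ and $f_{0,p}$, and the right-hand side
contains $G_q$ and $f_{0,q}$. So these four points are concircular, and
likewise on the other edges.

By Lemma \ref{lem:miquel}, the top is concircular.
\end{proof}

\subsection{Discrete linear Weingarten surfaces of Bryant type}

\begin{definition}\label{def:lw}
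Let $t\in\mathbb{R}$. At the vertices where $1+t|g|^2>0$, the
{\em discrete linear Weingarten surface of Bryant type} is
\[ f_t=\frac{1}{\det(EL)}\,(EL)\overline{(EL)}^T\;,\qquad
L=\begin{pmatrix}\beta&-tg\beta\\0&\beta^{-1}\end{pmatrix}\;,\qquad
\beta=\sqrt{\frac{1+t|g|^2}{1+t^2|g|^2}}\;. \]
\end{definition}

This is the flat surface when $t=0$, and the CMC $1$ surface when $t=1$.

\begin{theorem}[{\cite[Theorem 4.9]{HRSY}}]\label{thm:lw}
For every $t$ and every quadrilateral $pqrs$ on which $f_t$ is defined,
the points $f_{t,p},f_{t,q},f_{t,r},f_{t,s}$ are concircular.
\end{theorem}

\begin{proof}
We may assume $t\ne0$. Set $b=\beta^2$. Since
\begin{equation}\label{eqn:EL}
\beta EL=F\begin{pmatrix}b&(1-tb)g\\0&1\end{pmatrix}\;,
\end{equation}
we again have $f_{t,v}=F_v(\varphi_v)$, now with
$\varphi=(1-tb)g+b\e\notin\partial\mathbb{H}^3$. So the proof of Theorem
\ref{thm:flat} applies unchanged, once we know that
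$g_p,g_q,\varphi_q,\varphi_p$ are concircular for each edge $pq$. With
$o=\e/t$, we have
\[ \varphi-o=(1-tb)(g-o)\;,\qquad
1-tb=\frac{1-t}{1+t^2|g|^2}=\frac{1-t}{t^2\,|g-o|^2}\;. \]
If $t=1$, then $\varphi_p=\varphi_q=o$ and there are only three points.
Otherwise $\varphi$ is the image of $g$ under the inversion with center
$o$ and power $(1-t)/t^2$. Thus the pairs $g_p,\varphi_p$ and
$g_q,\varphi_q$ lie on two distinct lines through $o$, with equal
products of signed distances from $o$. By the converse of the power of a
point theorem, they are concircular.
\end{proof}

\begin{remark}
The proof uses only that $b\neq0$. If the right-hand side of
\eqref{eqn:EL} replaces $EL$ in Definition \ref{def:lw}, then $f_t$
extends to the vertices where $1+t|g|^2<0$, as in \cite{RY}, and Theorem
\ref{thm:lw} holds there as well.
\end{remark}

\subsection{An example}
The circles in these theorems can cross $\partial\mathbb{H}^3$, even
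when all vertices lie in $\mathbb{H}^3$. So the conclusion cannot be
strengthened to give compact circles of $\mathbb{H}^3$.

\begin{example}
Take $g_p=0$, $g_q=1$, $g_r=10i/(1+5i)$ and $g_s=5i$, whose cross ratio
is $-1$. Take $\lambda\alpha_{pq}=\frac12$,
$\lambda\alpha_{ps}=-\frac12$ and $F_p=I$. Then $\det F>0$ at all four
vertices, and $f_{0,q}-f_{0,p}=3A$ and
$f_{0,s}-f_{0,p}=\frac{49}{75}B$, where
\[ A=\begin{pmatrix}1&1\\1&1/2\end{pmatrix}\;,\qquad
B=\begin{pmatrix}25&5i\\-5i&-1/2\end{pmatrix}\;. \]
Since $\det(5A+B)=10>0$, the plane of this quadrilateral (see Remark
\ref{rem:planes}) is timelike, and it meets $\mathbb{H}^3$ in an
unbounded curve.
\end{example}

\section{Appendix: solvability of the discrete Bryant equation}
\label{sec:appendix}

A solution $F$ is part of the data defining the surfaces. For
completeness, we check the known compatibility condition \cite{HJ},
\cite{HRSY}, which gives solutions on any rectangular domain when all
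$\lambda\alpha_{pq}\ne1$. In terms of $E$, Equation \eqref{eqn:bryant}
is
\[ E_q=E_pU_{pq}\;,\qquad
U_{pq}=\begin{pmatrix}1&g_q-g_p\\
\lambda\alpha_{pq}/(g_q-g_p)&1\end{pmatrix}\;. \]
On a quadrilateral, set $u=g_q-g_p$, $u'=g_r-g_s$, $w=g_s-g_p$ and
$w'=g_r-g_q$. Then $u+w'=w+u'$, and by \eqref{eqn:holo} the quotients
$\lambda\alpha_{pq}/(uu')$ and $\lambda\alpha_{ps}/(ww')$ have a common
value $\mu$. Therefore
\[ U_{pq}U_{qr}=\begin{pmatrix}1&u\\ \mu u'&1\end{pmatrix}
\begin{pmatrix}1&w'\\ \mu w&1\end{pmatrix}
=\begin{pmatrix}1+\mu uw&u+w'\\ \mu(w+u')&1+\mu u'w'\end{pmatrix} \]
is unchanged when $(u,u')$ and $(w,w')$ are exchanged, that is,
$U_{pq}U_{qr}=U_{ps}U_{sr}$.

\end{document}
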